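\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\zz}{\mathbb Z}
\newcommand{\cc}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\spn}{span}
\newcommand{\rB}{\operatorname{B}}
\newcommand{\rC}{\operatorname{C}}
\newcommand{\rM}{\operatorname{M}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Hk}[2]{\rC_c(#2\backslash #1/#2)}

\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Lem}[The]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

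\begin{document}

\title[A short proof of the type \textup{I} conjecture for trees]{A short proof of the type \textup{I} conjecture for groups acting on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Houdayer and Morando recently settled Nebbia's conjecture: if a closed group of automorphisms of a locally finite tree is minimal on the tree and two-transitive on its ends, then it is uniformly admissible, and therefore of type~$\I$. Their proof goes through the structure of amenable amalgamated free products of von Neumann algebras. We give a short elementary proof, with an explicit bound. It rests on a dichotomy. If $U$ is an open subgroup of a vertex stabilizer $K$ in a thick tree, then an irreducible unitary representation of such a group has at most $[K:U]$ linearly independent $U$-fixed vectors, or it has a nonzero matrix coefficient supported in the stabilizer of a vertex or an edge.
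\end{abstract}

\maketitle

\section{Introduction and statement of the main results}
\label{sec:introduction}

A second countable locally compact group is of \emph{type~$\I$} when each of its factor representations is a multiple of an irreducible one. For such groups, the classification of all unitary representations reduces to that of the irreducible ones (see \cite{BH20}). When the group $G$ is totally disconnected, this property is usually established by counting fixed vectors. Write $\HH_\pi^U$ for the space of vectors fixed by a subgroup $U$ in a unitary representation $(\pi,\HH_\pi)$. One calls $\pi$ \emph{admissible} when $\HH_\pi^U$ has finite dimension for all compact open subgroups $U$. One calls $G$ \emph{admissible} when this holds for every irreducible $\pi$, and \emph{uniformly admissible} when, in addition, these dimensions have a bound depending only on $U$. We have
$$
\text{uniformly admissible}\ \Longrightarrow\ \text{admissible}\ \Longrightarrow\ \text{CCR}\ \Longrightarrow\ \text{type~$\I$}.
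$$

Bernstein took this route for reductive $p$-adic groups \cite{Be74}, and Olshanskii for the full automorphism group of a regular tree \cite{Ol75,Ol77}. Nebbia's conjecture \cite{Ne99}, also known as the type~$\I$ conjecture for groups acting on trees, asserts that two-transitivity on the boundary is enough to make a closed group of automorphisms of a thick locally finite tree admissible. Houdayer and Morando recently proved it in the following stronger form \cite{HM26}. Our purpose is to give a simpler proof of their theorem.

\begin{mainthm}[Houdayer--Morando]
\label{thm:main}
Let $T$ be a locally finite tree and let $G\leq\Aut(T)$ be a closed subgroup whose action is minimal on $T$ and two-transitive on $\partial T$. Then $G$ is uniformly admissible, and consequently of type~$\I$.
\end{mainthm}

Before \cite{HM26}, the conjecture had been verified under Tits' independence property \cite{Ol77,Am03,Ci15} and, by Semal, for Radu groups \cite{Se24}. The converse was studied by Nebbia \cite{Ne99} and by Houdayer and Raum \cite{HR19}. It was settled by Caprace, Kalantar and Monod, who showed that for a closed nonamenable group acting minimally, type~$\I$ forces two-transitivity on $\partial T$ \cite[Corollary~D]{CKM23}.

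The proof in \cite{HM26} is the only earlier one that we know of. It derives amenability of the group von Neumann algebra from a growth criterion of Kirchberg and Vaillant. It then analyzes amenable amalgamated free products of atomic von Neumann algebras, by an induction that relies on results of Dykema and Ueda. Finally, a polynomial identity carries the resulting bounds over to irreducible representations. We keep the polynomial identity, and replace the operator algebraic part by two elementary facts.
\begin{enumerate}[\rm (1)]
\item \emph{An Iwasawa decomposition.} We have $G=N\langle a\rangle K$, where $K$ is a vertex stabilizer, $a$ is a translation, and every element of the subgroup $N$ is eventually conjugated into a prescribed open subgroup by the negative powers of $a$. We need no information on the structure of $N$, not even whether it is closed.
\item \emph{Supports of minimal diameter.} If an admissible representation has a compactly supported coefficient attached to a smooth vector, then one can assign finite subsets of the tree to vectors. Vectors whose subsets have the smallest possible diameter and distinct centers are linearly independent.
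\end{enumerate}

This approach gives the following estimate.

\begin{mainthm}
\label{thm:bound}
Let $T$ be a thick locally finite tree and let $G\leq\Aut(T)$ be closed and two-transitive on $\partial T$. Let $v_1,v_2$ be adjacent vertices, of degrees $d_1,d_2$, and put $J=G_{v_1}\cap G_{v_2}$. Then
$$
\dim\HH_\pi^U\leq\max(d_1,d_2)\,[J:U]
$$
for all irreducible unitary representations $\pi$ of $G$ and all open subgroups $U\leq J$.
\end{mainthm}

For comparison, \cite[Theorem~5.1]{HM26} gives the bound $\lcm(d_1,d_2)[J:U]$ for the type-preserving subgroup of $G$. That paper also contains results on free products and on groups with amenable von Neumann algebra, which we neither use nor reprove.

\subsection*{Outline of the proof}

Section~\ref{sec:preliminaries} states the three classical results on which the proof of uniform admissibility relies: a transitivity lemma of Burger and Mozes, the Amitsur--Levitzki identity, and the Schur orthogonality relations.

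In Section~\ref{sec:admissibility}, we fix an open subgroup $U\leq K$ of index $r$. By the Iwasawa decomposition, the Hecke algebra of $U$ acts on the $N$-coinvariants of $\rC_c(G/U)$ through $r\times r$ matrices of Laurent polynomials. It follows that an irreducible representation with $\dim\HH_\pi^U>r$ has compactly supported coefficients. This already proves Nebbia's conjecture.

In Section~\ref{sec:uniform}, we show that such a representation has a nonzero coefficient supported in the stabilizer of a vertex or an edge. Its formal degree is therefore bounded below, and Theorems~\ref{thm:bound} and~\ref{thm:main} follow.

\subsection*{Origins of the arguments}

The plan comes from the theory of $p$-adic groups. The link between vanishing coinvariants and compactly supported coefficients is due to Harish-Chandra and Jacquet \cite{HC70,Ja75}, and the reduction of uniform admissibility to a lower bound on formal degrees goes back to \cite{HC70}. Bounding dimensions by polynomial identities is the method of Kaplansky and Godement \cite{Ka49,Go52}. It was applied to trees in \cite{Ol75,HM26}.

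The Iwasawa decomposition is essentially known. It also follows from the work of Baumgartner and Willis on contraction groups \cite{BW04}, which Caprace and De Medts applied to boundary-transitive groups \cite{CDM13}. Our direct proof reproduces the first step of Willis' tidying procedure \cite{Wi94}.

Weissman proved, using sheaves on trees, that irreducible supercuspidal representations of $p$-adic groups of rank one are induced from vertex or edge stabilizers \cite{We19}. Johnson and Weissman located the inducing space by means of a smallest ball supporting a section of such a sheaf \cite{JW26}. Proposition~\ref{prop:small-support} uses the same idea, applied directly to matrix coefficients. Our contribution is to show that these ideas fit together for every boundary two-transitive group, with no algebraic structure or independence property.

\tableofcontents

\section{Preliminaries}
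\label{sec:preliminaries}

\subsection{Trees and their automorphisms}

Every tree $T$ in this paper is locally finite. We regard it as a metric space with edges of length one, and write $d$ for the distance and $\partial T$ for the compact space of ends. The tree is \emph{thick} if all degrees are at least three. An action on $T$ is \emph{minimal} if the only nonempty invariant subtree is $T$.

Let $\CC(T)$ be the set consisting of the vertices and the midpoints of the edges. If $G\leq\Aut(T)$ is closed for the topology of pointwise convergence, then the stabilizer $G_c$ of any $c\in\CC(T)$ is a compact open subgroup of $G$.

The following reduction is standard (compare \cite[Lemma~5.2]{HR19} and \cite[Lemma~2.1]{HM26}).

\begin{Lem}
\label{lem:thick}
Let $G\leq\Aut(T)$ be closed and act minimally. Then $G$ is discrete with an abelian subgroup of index at most two, or $G$ is isomorphic, as a topological group, to a closed group of automorphisms of a thick tree with the same boundary action.
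\end{Lem}

\begin{proof}
Let $B$ be the set of vertices of degree at least three. If $B$ is empty, then $T$ is a finite or infinite path, and $\Aut(T)$ is a discrete group which is trivial, of order two or infinite dihedral. Otherwise, the convex hull of $B$ equals $T$ by minimality. Hence $T$ is a subdivision of a thick tree $T'$ with vertex set $B$, and $\partial T'=\partial T$. Restriction to $B$ identifies the topological group $\Aut(T)$ with the closed subgroup of $\Aut(T')$ preserving the number of pieces into which each edge is subdivided.
\end{proof}

Two-transitivity will be used only through the next result.

\begin{Lem}[{Burger--Mozes \cite[Lemma~3.1.1]{BM00}}]
\label{lem:burger-mozes}
Let $T$ be thick and let $G\leq\Aut(T)$ be closed and two-transitive on $\partial T$. Then $G_v$ is transitive on $\partial T$ for every vertex $v$.
\end{Lem}

Since every segment extends to a ray, $G_v$ is then transitive on each sphere of vertices centered at $v$. In particular, $G$ is transitive on unoriented edges.

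\subsection{Hecke algebras and polynomial identities}
\label{subsec:hecke}

Let $G\leq\Aut(T)$ be closed, with left Haar measure $\mu$. All representations of $G$ are unitary and strongly continuous. For $\phi\in\rC_c(G)$ and $g\in G$, put
$$
(g\phi)(x)=\phi(g^{-1}x),\qquad \pi(\phi)=\int_G\phi(x)\pi(x)\,{\rm d}\mu(x).
$$
Then $\pi(g\phi)=\pi(g)\pi(\phi)$ and $(g\phi)\ast\psi=g(\phi\ast\psi)$.

For a compact open subgroup $U$, let $f_U=\mu(U)^{-1}1_U$. The operator $P_U=\pi(f_U)$ is the orthogonal projection onto $\HH_\pi^U$. A vector $\xi$ is \emph{smooth} if its stabilizer is open. In that case, $P_U\xi$ is an average of finitely many $U$-translates of $\xi$.

If $\pi$ is admissible, then each $\pi(\phi)$ is compact, because it is the norm limit of the finite rank operators $\pi(f_U\ast\phi)$ as $U$ shrinks to the identity. Admissible groups are thus CCR, and CCR groups are of type~$\I$ by Kaplansky's theorem \cite{Ka51}.

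The \emph{Hecke algebra} of $U$ is the convolution algebra $\Hk GU=f_U\ast\rC_c(G)\ast f_U$. For $r\geq1$, the \emph{standard polynomial} in $2r$ noncommuting variables is
$$
S_{2r}(x_1,\ldots,x_{2r})=\sum_{\sigma\in\mathfrak S_{2r}}\sgn(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2r)}.
$$

\begin{The}[Amitsur--Levitzki \cite{AL50}]
\label{thm:amitsur-levitzki}
For every commutative ring $R$, the polynomial $S_{2r}$ vanishes identically on $\rM_r(R)$.
\end{The}

We pair it with the following classical observation \cite{Ka49,Go52}.

\begin{Lem}
\label{lem:no-identity}
Let $\pi$ be irreducible with $\dim\HH_\pi^U>r$. Then there are $h_1,\ldots,h_{2r}\in\Hk GU$ such that $\pi(S_{2r}(h_1,\ldots,h_{2r}))\neq0$.
\end{Lem}

\begin{proof}
By Schur's lemma and the bicommutant theorem, $\pi(\rC_c(G))$ is weakly dense in $\rB(\HH_\pi)$. Compressing by $P_U$, we see that $\pi(\Hk GU)$ is weakly dense in $\rB(\HH_\pi^U)$. The polynomial $S_{2r}$ is weakly continuous in each variable separately. If it vanished on $\pi(\Hk GU)$, it would therefore vanish on $\rB(\HH_\pi^U)$, and hence on $\rM_{r+1}(\cc)$. But the matrix units satisfy
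$$
S_{2r}(e_{11},e_{12},e_{22},\ldots,e_{rr},e_{r,r+1})=e_{1,r+1},
$$
as every nontrivial permutation of the arguments has product zero.
\end{proof}

\subsection{Square-integrable representations}

We use the Schur orthogonality relations in the following form.

\begin{The}[{Godement \cite{Go47}, see \cite[Chapter~14]{Di77}}]
\label{thm:schur}
Let $\pi$ be an irreducible representation of a unimodular locally compact group $G$. Suppose that $g\mapsto\ps{\pi(g)\eta}{\zeta}$ is square-integrable for one pair of nonzero vectors $\eta,\zeta$. Then all coefficients of $\pi$ are square-integrable, and there is a number $d_\pi>0$, the \emph{formal degree}, such that
$$
\int_G\ps{\pi(g)\eta}{\zeta}\,\overline{\ps{\pi(g)\eta'}{\zeta'}}\,{\rm d}\mu(g)
=\frac{1}{d_\pi}\ps{\eta}{\eta'}\,\overline{\ps{\zeta}{\zeta'}}
$$
for all $\eta,\eta',\zeta,\zeta'\in\HH_\pi$.
\end{The}

\section{From boundary two-transitivity to admissibility}
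\label{sec:admissibility}

Throughout this section, $T$ is thick and $G\leq\Aut(T)$ is closed and two-transitive on $\partial T$. We fix a vertex $o$ and put $K=G_o$. Our goal is the following dichotomy.

\begin{The}
\label{thm:dichotomy}
Let $\pi$ be an irreducible representation of $G$. For every open subgroup $U\leq K$, at least one of the following holds.
\begin{enumerate}[\rm (i)]
\item $\dim\HH_\pi^U\leq[K:U]$.
\item There is a nonzero $\xi\in\HH_\pi^U$ such that the map $g\mapsto P_U\pi(g)\xi$ has compact support.
\end{enumerate}
Moreover, $\pi$ is admissible.
\end{The}

\subsection{Cartan and Iwasawa decompositions}

We first choose a translation. The orbit $Go$ is not a single point, since the stabilizer of a neighbor of $o$ moves $o$. Let $\ell$ be the least distance between two distinct points of $Go$, and take $g\in G$ with $d(o,go)=\ell$. By Lemma~\ref{lem:burger-mozes}, there is $k\in K$ such that the segments $[o,kgo]$ and $[o,g^{-1}o]$ begin with different edges. Put $a=kg$.

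Since $a^{-1}o=g^{-1}o$, the segments $[a^no,a^{n+1}o]$, $n\in\zz$, join without backtracking into a line, which $a$ translates by $\ell$. Its ends are $\omega_\pm=\lim_{n\to\pm\infty}a^no$. As for any translation, $a^{-n}\omega\to\omega_-$ when $n\to+\infty$, for every end $\omega\neq\omega_+$. By the choice of $\ell$,
\begin{equation}\label{eq:axis}
Go\cap(\omega_-,\omega_+)=\{a^no\mid n\in\zz\}.
\end{equation}

\begin{Lem}
\label{lem:cartan}
We have $G=\bigcup_{n\geq0}Ka^{-n}K$, and $G$ is unimodular.
\end{Lem}

\begin{proof}
Given $g\in G$, some $k\in K$ moves $go$ into the ray $[o,\omega_-)$. By \eqref{eq:axis}, $kgo=a^{-n}o$ for some $n\geq0$, so that $g\in Ka^{-n}K$. In particular, $a\in Ka^{-1}K$. The modular function is trivial on the compact group $K$, hence at $a$, hence on $G$.
\end{proof}

The subgroup $N$ in the next statement plays the role of a unipotent radical.

\begin{Prop}
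\label{prop:iwasawa}
Let $L\leq K$ be an open subgroup, and put
$$
N=\{x\in G\mid a^{-n}xa^n\in L\text{ for all sufficiently large }n\}.
$$
Then $N$ is a subgroup normalized by $a$, and $G=N\langle a\rangle K$.
\end{Prop}

\begin{proof}
The first assertion is immediate. For the second, consider the compact groups
$$
V_j=\bigcap_{n=0}^ja^nLa^{-n},\qquad L_+=\bigcap_{j\geq0}V_j.
$$
We have $L_+\subset N$ and $a^{-1}L_+a\subset L_+$. Also, $L_+$ fixes $a^no$ for all $n\geq0$, so it fixes $\omega_+$.

\smallskip
\noindent\textbf{Step 1.}\enspace We show that $L_+\omega_-$ is a neighborhood of $\omega_-$. The set $L_+(a^{-1}La)$ is open and contains $L_+$. By compactness, it contains $V=V_j$ for some $j$. Since $L_+\leq V$ and $V\cap a^{-1}La=a^{-1}V_{j+1}a$, we get
$$
V=L_+(V\cap a^{-1}La)\subset L_+(a^{-1}Va).
$$
Iterating this inclusion and using $a^{-1}L_+a\subset L_+$, we obtain
$$
V\subset L_+(a^{-n}Va^n)\qquad\text{for all }n\geq0.
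$$
The group $a^{-n}Va^n$ fixes $a^{-n}o$. Thus, for $y\in V$, there are $u_n\in L_+$ with $u_na^{-n}o=ya^{-n}o$. As $u_n$ and $y$ fix $o$, it follows that $u_n\omega_-\to y\omega_-$. Since $L_+\omega_-$ is compact, we conclude that $V\omega_-\subset L_+\omega_-$.

Now $V$ has finite index in $K$, which is transitive on $\partial T$. The $V$-orbits therefore form a finite partition of $\partial T$ into compact sets, and so $V\omega_-$ is open.

\smallskip
\noindent\textbf{Step 2.}\enspace Let $g\in G$, and choose an end $\omega\neq\omega_+$ such that $go$ lies on the line $(\omega,\omega_+)$. By Step~1, $a^{-n}\omega=u\omega_-$ for some $n\geq0$ and $u\in L_+$. The element $x=a^nua^{-n}$ belongs to $N$, fixes $\omega_+$ and sends $\omega_-$ to $\omega$. Hence $x^{-1}go$ lies on $(\omega_-,\omega_+)$. By \eqref{eq:axis}, it equals $a^mo$ for some $m\in\zz$, and $g\in xa^mK$.
\end{proof}

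\subsection{Proof of Theorem~\ref{thm:dichotomy}}

\begin{proof}
Put $r=[K:U]$ and write $K=k_1U\sqcup\cdots\sqcup k_rU$. The subgroup $L=\bigcap_ik_iUk_i^{-1}$ is open, normal in $K$ and contained in $U$. Let $N$ be the group attached to $L$ by Proposition~\ref{prop:iwasawa}. Suppose that (i) fails. By Lemma~\ref{lem:no-identity}, there is a function
$$
f=S_{2r}(h_1,\ldots,h_{2r}),\qquad h_1,\ldots,h_{2r}\in\Hk GU,
$$
with $\pi(f)\neq0$.

\smallskip
\noindent\textbf{Step 1.}\enspace Let $E=\rC_c(G/U)$ be the space of right $U$-invariant functions in $\rC_c(G)$, which is spanned by the translates $gf_U$. Put
$$
E(N)=\spn\{x\phi-\phi\mid x\in N,\ \phi\in E\}.
$$
We show that $k_if\in E(N)$ for every $i$.

The subspace $E(N)$ is stable under left translation by $a^{\pm1}$ and under right convolution by $\Hk GU$. Hence $E/E(N)$ is a module over the commutative ring $R=\cc[a,a^{-1}]$, on which $\Hk GU$ acts on the right by $R$-linear maps. Since $G=N\langle a\rangle K$, this module is generated by the classes $\varepsilon_1,\ldots,\varepsilon_r$ of $k_1f_U,\ldots,k_rf_U$. So we can choose matrices $M_1,\ldots,M_{2r}\in\rM_r(R)$ with
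$$
\varepsilon_i\ast h_s=\sum_{j=1}^r(M_s)_{ij}\,\varepsilon_j\qquad(1\leq i\leq r,\ 1\leq s\leq2r).
$$
By $R$-linearity, the same formula holds for any product of the $h_s$ and the corresponding product of the $M_s$. Theorem~\ref{thm:amitsur-levitzki} now gives
$$
\varepsilon_i\ast f=\sum_{j=1}^rS_{2r}(M_1,\ldots,M_{2r})_{ij}\,\varepsilon_j=0.
$$
This says that $k_if=(k_if_U)\ast f$ lies in $E(N)$.

\smallskip
\noindent\textbf{Step 2.}\enspace We deduce (ii). If $x\in N$, then for all large $n$,
$$
P_L\pi(a^{-n})\pi(x)=P_L\pi(a^{-n}xa^n)\pi(a^{-n})=P_L\pi(a^{-n}).
$$
Each $\psi\in E(N)$ is a finite sum of terms $x\phi-\phi$, so it satisfies $P_L\pi(a^{-n})\pi(\psi)=0$ for all large $n$. As $f$ is left $U$-invariant, every translate $kf$ with $k\in K$ is one of $k_1f,\ldots,k_rf$. By Step~1, there is therefore $n_0$ such that
$$
P_L\pi(a^{-n}k)\pi(f)=0\qquad\text{for all }n\geq n_0\text{ and }k\in K.
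$$
Since $L$ is normal in $K$, the projection $P_L$ commutes with $\pi(K)$. By Lemma~\ref{lem:cartan}, it follows that $P_L\pi(g)\pi(f)=0$ for all $g$ outside the compact set $\bigcup_{0\leq n<n_0}Ka^{-n}K$. As $P_U=P_UP_L$, any nonzero vector $\xi$ in the range of $\pi(f)$ satisfies (ii).

\smallskip
\noindent\textbf{Step 3.}\enspace We prove admissibility. In case (ii), the map $g\mapsto P_U\pi(g)\xi$ is right $U$-invariant and compactly supported, so it takes finitely many values. These span a dense subspace of $\HH_\pi^U$, because $\xi$ is cyclic. Thus $\dim\HH_\pi^U<\infty$ in both cases. An arbitrary compact open subgroup $U'\leq G$ satisfies $\HH_\pi^{U'}\subset\HH_\pi^{U'\cap K}$, so $\pi$ is admissible.
\end{proof}

\section{From admissibility to uniform admissibility}
\label{sec:uniform}

It remains to bound $\dim\HH_\pi^U$ in case (ii) of Theorem~\ref{thm:dichotomy}. The following result does so, with no hypothesis on the boundary action.

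\begin{The}
\label{thm:cuspidal}
Let $G\leq\Aut(T)$ be closed and unimodular, and let $\pi$ be an admissible irreducible representation of $G$. Suppose that $g\mapsto\ps{\pi(g)\xi}{\xi}$ has compact support for some nonzero smooth vector $\xi$. Then there is $c\in\CC(T)$ such that, for every compact open subgroup $U\leq G$,
$$
\dim\HH_\pi^U\leq\frac{\mu(G_c)}{\mu(U)}.
$$
\end{The}

\subsection{Supports of minimal diameter}

We begin by trading the given coefficient for one that is supported in a compact subgroup.

\begin{Prop}
\label{prop:small-support}
Under the hypotheses of Theorem~\ref{thm:cuspidal}, there are $c\in\CC(T)$ and unit vectors $\eta,\zeta\in\HH_\pi$ such that $\ps{\pi(g)\eta}{\zeta}=0$ for all $g\notin G_c$.
\end{Prop}

\begin{proof}
Let $X$ be the linear span of $\pi(G)\xi$. It consists of smooth vectors. Fix a vertex $o$, and define the \emph{support} of $\eta\in X$ by
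$$
\Sigma(\eta)=\{go\mid g\in G,\ \ps{\eta}{\pi(g)\xi}\neq0\}.
$$
For $g\in G$, $\lambda\in\cc$ and $\eta,\eta'\in X$, we have
$$
\Sigma(\pi(g)\eta)=g\Sigma(\eta),\qquad\Sigma(\lambda\eta+\eta')\subset\Sigma(\eta)\cup\Sigma(\eta').
$$
The set $\Sigma(\xi)$ is finite by hypothesis, so all supports are finite. A nonzero $\eta\in X$ is not orthogonal to $X$, so its support is nonempty.

Let $2\rho$ be the least diameter of the support of a nonzero vector of $X$. It exists because these diameters are integers. For $c\in\CC(T)$, consider the subspace
$$
W_c=\{\eta\in X\mid d(c,w)\leq\rho\text{ for all }w\in\Sigma(\eta)\}.
$$
Then $\pi(g)W_c=W_{gc}$. In a tree, a finite set of diameter $2\rho$ lies within distance $\rho$ of the midpoint of any pair realizing the diameter. Hence some $W_c$ is nonzero.

\smallskip
\noindent\textbf{Step 1.}\enspace We show that the sum of the subspaces $W_c$ is direct. If not, there is a relation $\sum_{c\in F}\eta_c=0$, where $F\subset\CC(T)$ is finite, $\abs F\geq2$ and $0\neq\eta_c\in W_c$. Let $c\in F$ be an endpoint of the convex hull of $F$. Then $F\setminus\{c\}$ lies in a single connected component $D$ of $T\setminus\{c\}$.

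By the choice of $\rho$, the set $\Sigma(\eta_c)$ contains points $w,w'$ with $d(w,w')\geq2\rho$. Both are within distance $\rho$ of $c$, so they are at distance exactly $\rho$ from $c$, and $c\in[w,w']$. One of them, say $w$, is therefore not in $D$. (When $\rho=0$, we have $w=c$.) For every $c'\in F\setminus\{c\}$, we get
$$
d(w,c')=\rho+d(c,c')>\rho,
$$
so $w\notin\Sigma(\eta_{c'})$. This is impossible, since $w\in\Sigma(\eta_c)$ and $\eta_c=-\sum_{c'\neq c}\eta_{c'}$.

\smallskip
\noindent\textbf{Step 2.}\enspace Choose $c$ with $W_c\neq0$ and a unit vector $\eta\in W_c$. Let $V$ be the stabilizer of $\eta$ in $G_c$, which is compact and open, and put $Y=\sum_{c'\neq c}W_{c'}$. The space $Y$ is $V$-invariant and consists of smooth vectors, so $P_VY\subset Y$. By Step~1, $\eta\notin Y$. Hence $P_VY$ is a proper subspace of $\HH_\pi^V$.

Since $\pi$ is admissible, $\HH_\pi^V$ is finite dimensional, and so it contains a unit vector $\zeta$ orthogonal to $P_VY$. As $P_V\zeta=\zeta$, this vector is orthogonal to $Y$. For $g\notin G_c$, we have $\pi(g)\eta\in W_{gc}\subset Y$, and therefore $\ps{\pi(g)\eta}{\zeta}=0$.
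\end{proof}

The orthogonality relations turn this into the required bound.

\begin{proof}[Proof of Theorem~\ref{thm:cuspidal}]
Take $c,\eta,\zeta$ as in Proposition~\ref{prop:small-support}. Theorem~\ref{thm:schur} applies and gives
$$
\frac1{d_\pi}=\int_{G_c}\abs{\ps{\pi(g)\eta}{\zeta}}^2\,{\rm d}\mu(g)\leq\mu(G_c).
$$
Let $\xi_1,\ldots,\xi_m$ be an orthonormal basis of $\HH_\pi^U$. The function $\chi(g)=\sum_i\ps{\pi(g)\xi_i}{\xi_i}$ is equal to $m$ on $U$. A second application of Theorem~\ref{thm:schur} yields
$$
m^2\mu(U)\leq\int_G\abs{\chi}^2\,{\rm d}\mu=\frac m{d_\pi}\leq m\,\mu(G_c).
$$
Hence $m\leq\mu(G_c)/\mu(U)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bound}}

\begin{proof}
By Lemma~\ref{lem:burger-mozes}, $[G_{v_i}:J]=d_i$ for $i\in\{1,2\}$. Apply Theorem~\ref{thm:dichotomy} with $o=v_1$. In case (i), we get $\dim\HH_\pi^U\leq d_1[J:U]$.

In case (ii), the vector $\xi$ is smooth, and its coefficient $\ps{\pi(g)\xi}{\xi}=\ps{P_U\pi(g)\xi}{\xi}$ has compact support. Moreover, $\pi$ is admissible by Theorem~\ref{thm:dichotomy}, and $G$ is unimodular by Lemma~\ref{lem:cartan}. Theorem~\ref{thm:cuspidal} thus provides $c\in\CC(T)$ with $\dim\HH_\pi^U\leq\mu(G_c)/\mu(U)$. Since $G$ is transitive on unoriented edges and conjugation preserves $\mu$, we may assume that $c$ is $v_1$, $v_2$ or their midpoint. Then $J\leq G_c$, with index $d_1$, $d_2$ or at most two, respectively. Hence
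$$
\dim\HH_\pi^U\leq[G_c:J]\,[J:U]\leq\max(d_1,d_2)\,[J:U],
$$
as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Lemma~\ref{lem:thick} leaves two cases. If $G$ is discrete with an abelian subgroup $A$ of index at most two, then $\cc[G]$ embeds in $\rM_2(\cc[A])$. By Theorem~\ref{thm:amitsur-levitzki} and Lemma~\ref{lem:no-identity} with $U=\{1\}$, every irreducible representation of $G$ has dimension at most two.

Otherwise, we may assume that $T$ is thick. With the notation of Theorem~\ref{thm:bound}, every compact open subgroup $U\leq G$ and every irreducible representation $\pi$ satisfy
$$
\dim\HH_\pi^U\leq\dim\HH_\pi^{U\cap J}\leq\max(d_1,d_2)\,[J:U\cap J].
$$
In both cases $G$ is uniformly admissible, and it is of type~$\I$ by Subsection~\ref{subsec:hecke}.
\end{proof}

\end{document}
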